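\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Lyapunov exponents at the onset of intermittency:\\ beyond the generalized Boole transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The square-root law for the Lyapunov exponent $\lambda$ at an intermittent transition has been proved for the generalized Boole transformations and related maps with explicit invariant densities. We determine the exact asymptotics of $\lambda$ for smooth circle coverings, with no solvability assumption. For weakly repelling neutral orbits of any finite order, one formula covers every expanding perturbation. It gives $\lambda\sim C_0\varepsilon^{1/2}$, with $C_0$ identified, at pitchfork and Type 3 transitions. At a saddle-node with expanding bursts the exponent is again $1/2$, but the amplitude is a periodic function of the passage time. For an open set of families this function is not constant, so $\lambda/\varepsilon^{1/2}$ has \textit{no limit}. Finally, we find the limit distribution of the finite-time exponent throughout the critical window. For the generalized Boole transformations it is that of an Ornstein--Uhlenbeck local time, which joins the mixing, infinite ergodic and dissipative phases.
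\end{abstract}

\paragraph{1. Introduction: Boole transformations and circle coverings}
A route to chaos can be characterized by the rate at which the Lyapunov exponent leaves zero. Pomeau and Manneville \cite{PM} predicted $\lambda\simeq C\varepsilon^{1/2}$ for intermittency of Types 1 and 3, where $\varepsilon$ is the distance from the threshold; see also \cite{HHS}. Umeno and Okubo \cite{UO} obtained this law for $T_{\alpha,\beta}(x)=\alpha x-\beta/x$ from the formula
\begin{equation}\label{UO}
\lambda=\log\bigl(1+2\sqrt{\alpha(1-\alpha)}\bigr),\qquad 0<\alpha<1 .
\end{equation}
They later derived the exponent $1/2$ for countably many families built from the multiple-angle formulas of the cotangent \cite{OU18}, and for conjugates of these \cite{OU21}. These proofs all use an invariant density in closed form.

For general families, Homburg and Young \cite{HY} found the frequency of bursts of unimodal maps on a parameter set of positive density. Ara\'ujo and Pacifico \cite{AP} proved statistical stability for saddle-node unfoldings of circle maps. Oscillations around the Type 1 laws have been seen numerically \cite{CR}. Exactly at the threshold, Birkhoff sums obey the Darling--Kac theorem \cite{DK,Aaronson}. Our aim is to obtain the amplitude of $\lambda$ for non-solvable maps, and the finite-time law on both sides of the threshold.

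A \textit{covering} is a $C^m$ local diffeomorphism $f$ of $\T=\R/\Z$ with $m\ge3$ and $|\deg f|\ge2$. The map $T_{\alpha,\beta}$ becomes one under $x=-\cot\pi y$. Let $P$ be the transfer operator of $f$. We call $f$ \textit{expanding} if $|(f^n)'|>1$ everywhere for some $n$. In that case $P^n1$ converges uniformly to a positive ergodic invariant density $\rho_f$ \cite{Liverani}, and almost every orbit has the exponent
\[
\lambda(f)=\int\log|f'|\,\rho_f\,dx\Big/\int\rho_f\,dx .
\]

Fix a covering $f_0$ whose set $N$ of neutral periodic points is finite and nonempty. Since $\lambda(f^q)=q\lambda(f)$, we pass to an iterate and assume that $f_0'>0$ and that $N$ consists of fixed points. Limits $f\to f_0$ are taken in $C^m$, and a subscript $0$ marks objects attached to $f_0$. Near $N$ put $\Delta(x)=f(x)-x$, and suppose
\[
\Delta_0(x)\sim b_p(x-p)^{k_p}\quad(x\to p\in N),\qquad b_p\neq0,\quad 2\le k_p\le m .
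\]
We treat two cases.
\begin{itemize}
\item[(R)] \textit{Repelling case.} Every $k_p$ is odd, every $b_p$ is positive, and all periodic orbits outside $N$ have multiplier greater than $1$.
\item[(S)] \textit{Saddle-node case with expanding bursts.} Every $k_p$ equals $2$. There is a continuous $v\ge0$, vanishing exactly on $N$, such that $v(x)/(x-p)^2$ has a finite positive limit at each $p\in N$ and
\begin{equation}\label{metric}
v(f_0x)<f_0'(x)\,v(x)\qquad(x\notin N).
\end{equation}
\end{itemize}
In case (R), Eq.~(\ref{metric}) holds automatically, with $v$ continuous and positive on all of $\T$. This follows from a theorem of Lomonaco, Petersen and Shen \cite{LPS}: if $(f_0^q)'>1$ on a punctured neighborhood of every point of period $q$, for all $q$, then $f_0$ is $C^1$ conjugate to a map with derivative greater than $1$ off its neutral periodic points.

The map $T_{1,\beta}$ satisfies (R). The two circle models of \cite{PM} are also covered:
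\begin{align}
x&\mapsto 2x+\mu\sin2\pi x+0.1\sin4\pi x &&\text{(Type 1)},\label{PM1}\\
x&\mapsto 1-2x-\tfrac{1-\varepsilon}{2\pi}\cos2\pi(x-\tfrac1{12}) &&\text{(Type 3)}.\label{PM3}
\end{align}
At $\varepsilon=0$ the derivative of (\ref{PM3}) is $-2+\cos2\pi(x-\frac13)$ and $\frac13$ is fixed, so its second iterate satisfies (R). Condition (S) is checked for (\ref{PM1}) in the Appendix.

Let $V_\delta$ be the open $\delta$-neighborhood of $N$ and $Y_\delta$ its complement. Fix a small $\delta_0$, write $V=V_{\delta_0}$ and $Y=Y_{\delta_0}$, and let $V(p)$ be the component of $V$ containing $p$. Near $p$, let $g$ be the inverse branch of $f$ that takes values near $p$. The \textit{reinjection density} $r$ of a function $\rho$ is defined near $N$ by
\[
P\rho=(\rho\circ g)\,g'+r .
\]
It involves only values of $\rho$ on $Y$. Unless stated otherwise, densities are scaled to equal $1$ at a fixed reference point $x_*\in Y$.

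\paragraph{2. Asymptotic formula of Lyapunov exponents in the repelling case}
Our first result holds for perturbations in every direction.

\begin{theorem}\label{T1}
Assume (R). There is exactly one positive continuous function $\rho_0$ on $\T\setminus N$ with $\rho_0(x_*)=1$, $P_0\rho_0=\rho_0$ and
\begin{equation}\label{series}
\rho_0=\sum_{j\ge0}(r_0\circ g_0^j)\,(g_0^j)'\quad\text{on }V\setminus N .
\end{equation}
The integral $H=\int\log f_0'\,\rho_0\,dx$ is finite and positive. An expanding $f$ near $f_0$ has exactly one fixed point $p_f$ in each $V(p)$. As $f\to f_0$ through expanding maps,
\begin{equation}\label{main}
\lambda(f)\sim H\Big/\sum_{p\in N}r_0(p)\int_{V(p)}\frac{x-p_f}{f(x)-x}\,dx .
\end{equation}
\end{theorem}

Here $\rho_0$ is Thaler's infinite invariant density and $H$ is the Rokhlin integral for its Krengel entropy \cite{Thaler}. The new assertion is (\ref{main}).

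We begin with a standard distortion estimate. Orbits are monotone while they stay in $V$. Also $\Delta(fx)=f'(\xi)\Delta(x)$ for some $\xi$ between $x$ and $fx$. Hence, if $y,\dots,f^{n-1}y\in V$ and $\Delta(y)\ne0$,
\begin{equation}\label{dist}
\log (f^n)'(y)=\log\frac{\Delta(f^ny)}{\Delta(y)}+O(|f^ny-y|),
\end{equation}
uniformly in $n$ and $f$. The following lemma is proved in the Appendix.

\begin{lemma}\label{L1}
Assume (R) or (S) and fix a small $\delta$. Let $f$ be close enough to $f_0$, with no fixed point in $V$ in case (S).
\begin{itemize}
\item[(a)] The first return map to $Y_\delta$ expands the metric $|dx|/v$ by at least a factor $\kappa>1$ independent of $f$.
\item[(b)] Let $\rho=\rho_f$ with $f$ expanding. In case (R) we also allow any such $f$ and $\rho$ proportional to $\sum_{n\ge0}z^nP^n\phi$, where $\frac12\le z<1$ and $\phi>0$ is a fixed Lipschitz function. Then $\log\rho$ is bounded and Lipschitz on $Y_\delta$, uniformly in $f$ and $z$.
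\item[(c)] Let $\rho_1,\rho_2$ be positive continuous solutions of $P_0\rho=\rho$ on $\T\setminus N$. If $\rho_1/\rho_2$ attains its supremum and its infimum, it is constant.
\end{itemize}
\end{lemma}

By Ma\~n\'e's theorem \cite{Mane}, a $C^2$ covering whose periodic orbits are all hyperbolic and repelling is expanding. So (a) shows that $f$ is expanding exactly when all its fixed points in $V$ have multiplier greater than $1$. By (b), every sequence of densities $\rho_f$ with $f\to f_0$ has a subsequence converging locally uniformly off $N$ to a positive solution of $P_0\rho=\rho$.

Define the \textit{flux} $J_f(x)=\int_x^{fx}\rho_f$ for $x\in V$. Invariance gives
\begin{equation}\label{flux}
J_f'=f'\cdot(r\circ f),
\end{equation}
so $J_f$ converges in $C^1(V)$ along such a subsequence. We write $o_\delta(1)$ for a quantity that tends to zero when first $f\to f_0$ and then $\delta\to0$.

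\begin{lemma}\label{L2}
Assume (R) or (S). Let $f\to f_0$ through expanding maps, with $\rho_f\to\rho$. Then
\[
\int\log f'\,\rho_f\ \to\ H(\rho):=\lim_{\delta\to0}\int_{Y_\delta}\log f_0'\,\rho\ \in(0,\infty).
\]
Moreover $\int_\T\rho_f\sim\int_VJ_f/\Delta$, provided the last integral tends to infinity.
\end{lemma}

\begin{proof}
In case (S), an expanding $f$ has no fixed point in $V$, since otherwise one would have multiplier at most $1$. Let $\tau$ be the exit time from $V_\delta$ and $E=P(1_{Y_\delta}\rho_f)$ the density of entries. Decomposing orbits into excursions gives
\[
\int_{V_\delta}\log f'\,\rho_f=\int_{V_\delta}E(y)\log(f^{\tau})'(y)\,dy .
\]
In case (R), $E=r$ on $V_\delta$. In case (S), $E-r$ is supported within one step of the entrance of each component of $V_\delta$, and its mass is bounded because $J_f$ is. For $y$ in this support, both $y$ and $f^\tau y$ lie at distance $\delta(1+o_\delta(1))$ from $p$. By (\ref{dist}), $E-r$ contributes $o_\delta(1)$.

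Since $r$ is bounded, its contribution is at most $C\int_{V_\delta}(\bigl|\log|\Delta|\bigr|+|\log\delta|)$. The derivative $\Delta^{(k_p)}$ is bounded away from zero on $V(p)$. The elementary sublevel estimate therefore gives $|\{x\in V(p):|\Delta|<\eta\}|\le C\eta^{1/k_p}$, and this contribution is also $o_\delta(1)$.

On $Y_\delta$ the integrands converge uniformly. This proves both the existence of $H(\rho)$ and the convergence to it. By Kac's formula and Lemma~\ref{L1}(a), $\int\log f'\,\rho_f\ge\log\kappa\int_Y\rho_f$, because the change of metric is a coboundary of the return map. Thus $H(\rho)>0$.

If $y\in V_\delta$ and $x$ lies between $gy$ and $y$, then $\Delta(x)=(1+o_\delta(1))(y-gy)$. Hence $\int_{gy}^ydx/\Delta=1+o_\delta(1)$, and Fubini's theorem yields
\[
\int_{V_\delta}\frac{J_f}{\Delta}=(1+o_\delta(1))\int_{V_\delta}\rho_f+O_\delta(1).
\]
The last term comes from points near $\partial V_\delta$. The integrals $\int_{Y_\delta}\rho_f$ and $\int_{V\setminus V_\delta}J_f/\Delta$ are also $O_\delta(1)$, which proves the second claim.
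\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $\Delta$ changes sign on $V(p)$. For expanding $f$ all its zeros have $\Delta'>0$, so there is exactly one. Expanding maps do accumulate on $f_0$: add $\varepsilon(x-p)$ near each $p$.

Since $g(V)\subset V$ and $(g^j)'\to0$, iterating $\rho_f=(\rho_f\circ g)g'+r$ gives the series (\ref{series}) for $\rho_f$. By (\ref{dist}) its tail is controlled by
\begin{equation}\label{tail}
\sum_{j>n}(g^j)'(y)\le\frac{C}{|\Delta(y)|}\sum_{j>n}|g^{j-1}y-g^jy|\le\frac{C\,|g^nV|}{|\Delta(y)|}.
\end{equation}
Here $|g^nV|\to|g_0^nV|$ as $f\to f_0$, and $|g_0^nV|\to0$ as $n\to\infty$. So every limit of $\rho_f$ satisfies (\ref{series}).

For two solutions of (\ref{series}), the ratio at a point of $V\setminus N$ is a weighted mean of its values on the compact set $Y$. The ratio therefore attains its extrema, and Lemma~\ref{L1}(c) gives uniqueness. Thus $\rho_f\to\rho_0$. Since $f_0'\ge1$ near $N$, the integral $H=H(\rho_0)$ converges absolutely.

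Finally $J_f(p_f)=0$, so (\ref{flux}) gives $J_f(x)=(r_0(p)+o_\delta(1))(x-p_f)$ for $|x-p|<\delta$. Each integral in (\ref{main}) tends to infinity by Fatou's lemma, while its part outside $V_\delta$ stays bounded. Lemma~\ref{L2} now gives (\ref{main}).
\end{proof}

Suppose that $k_p=3$, $\Delta'(p_f)=\varepsilon$ and $\Delta''(p_f)=o(\sqrt\varepsilon)$. The substitution $x=p_f+\sqrt\varepsilon\,w$ shows that the integral in (\ref{main}) is asymptotic to $\pi/\sqrt{b_p\varepsilon}$. The condition on $\Delta''$ holds at a pitchfork. It also holds at a Type 3 transition, because $(h\circ h)''=h''h'(1+h')$ at a fixed point of $h$. This proves the square-root law for both transitions, and in particular for (\ref{PM3}). For a single neutral point,
\begin{equation}\label{amp}
\lambda\sim C_0\sqrt\varepsilon,\qquad C_0=\frac{H\sqrt{b_p}}{\pi\,r_0(p)} .
\end{equation}

As a check, $T_{\alpha,\beta}$ reads $u\mapsto u/(\alpha-\beta u^2)$ in the coordinate $u=-1/x$. For the invariant measure $dx$ of $T_{1,\beta}$ we find $b_p=r_0(p)=\beta$ and $H=\int\log(1+\beta/x^2)\,dx=2\pi\sqrt\beta$. Hence $C_0=2$, in agreement with (\ref{UO}). Other unfoldings give other exponents; see Table~\ref{tab}.

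\begin{table}[tb]
\centering
\caption{Scaling of $\lambda$ as $\varepsilon\downarrow0$ for one neutral point, from Theorems \ref{T1} and \ref{T2}.}
\label{tab}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c||c|c|}\hline
Transition & $\Delta(p+u)$ & Asymptotics of $\lambda$\\ \hline
Pitchfork, Type 3 & $\varepsilon u+bu^3$ & $C_0\,\varepsilon^{1/2}$\\ \hline
Odd order $k$ & $\varepsilon u+bu^k$ & $\mathrm{const}\cdot\varepsilon^{(k-2)/(k-1)}$\\ \hline
Shifted cubic & $\varepsilon+bu^3$ & $\mathrm{const}\cdot\varepsilon^{1/3}$\\ \hline
Saddle-node, Type 1 & $\varepsilon+bu^2$ & $\pi^{-1}G(\Theta)\,(b\varepsilon)^{1/2}$\\ \hline
\end{tabular}
\end{table}

\paragraph{3. Lyapunov exponents at a saddle-node}
The transition of $T_{\alpha,\beta}$ at $\alpha=1$ has multiplier $1$, but its tangency is cubic. A generic Type 1 tangency is quadratic. It opens a channel, and the fractional part of the time needed to cross the channel affects $\lambda$. Define this time by
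\[
\Theta_p(f)=\int_{V(p)}\frac{dx}{|f(x)-x|},\qquad \Theta=(\Theta_p)_{p\in N}.
\]
Call a smooth family $f_\varepsilon$ \textit{nondegenerate} if $a_p=\partial_\varepsilon f_\varepsilon(p)|_{\varepsilon=0}$ satisfies $a_pb_p>0$ for all $p$. For such a family, $\Theta_p\sim\pi/\sqrt{a_pb_p\varepsilon}$ as $\varepsilon\downarrow0$.

\begin{theorem}\label{T2}
Assume (S). Every $f$ near $f_0$ without fixed points in $V$ is expanding. There are positive continuous functions $c_p$ on $\R^N/\Z^N$, depending only on $f_0$ and $V$, such that
\[
\frac1{\lambda(f)}\sim\sum_{p\in N}c_p(\Theta(f))\,\Theta_p(f)
\]
as $f\to f_0$ through such maps. For a single saddle-node this reads $\lambda=(G(\Theta)+o(1))/\Theta$, where $G>0$ is continuous and has period $1$. In a nondegenerate family, $\lambda/\sqrt\varepsilon$ stays between two positive constants.
\end{theorem}

Phase-dependent limits of the passage through a channel are classical \cite{NPT,Douady}. We derive the form we need.

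\begin{proof}
The first claim follows from Lemma~\ref{L1}(a) and Ma\~n\'e's theorem. Take a sequence $f\to f_0$ with $\Theta(f)\to\theta$ modulo $\Z^N$ and $\rho_f\to\rho$. We show that $\theta$ determines $\rho$.

Work on $V(p)=(a,a')$, reflected if necessary so that $\Delta>0$. There $\Delta$ is uniformly convex with an interior minimum, so $(\Delta')^2\le C\Delta$. Put
\[
t_f(x)=\int_a^x\frac{dy}{\Delta(y)}+\frac12\log\Delta(x),\qquad Q_f=\rho_f\,\Delta .
\]
For $0\le\sigma\le1$ we have $\Delta(x+\sigma\Delta(x))=\Delta(x)\bigl(1+\sigma\Delta'(x)+O(\Delta(x))\bigr)$. Together with the invariance of $\rho_f$, this gives
\[
t_f(fx)=t_f(x)+1+O(\Delta(x)),\qquad Q_f(fx)=Q_f(x)\bigl(1+O(\Delta(x))\bigr)+O(\Delta(x)).
\]
The sum of $\Delta$ along an orbit is the distance traveled. So $Q_f$ is uniformly bounded, and within the channel
\begin{equation}\label{cons}
t_f(f^nx)=t_f(x)+n+O(f^nx-x),\qquad Q_f(f^nx)=Q_f(x)+O(f^nx-x).
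\end{equation}

Let $t^-=\lim t_f$ on $(a,p)$, let $t^+=\lim(t_f-\Theta_p)$ on $(p,a')$, and put $Q=\rho\Delta_0$. These functions satisfy (\ref{cons}) for $f_0$. Hence the limits
\[
\Phi^-=\lim_j(t^-\circ f_0^j-j),\qquad \Phi^+=\lim_j(t^+\circ g_0^j+j)
\]
exist, equal $t^\pm+O(|x-p|)$, and conjugate $f_0$ to $t\mapsto t+1$. They are the Fatou coordinates. By (\ref{dist}), their derivatives are the positive limits of $(f_0^j)'/\Delta_0\circ f_0^j$ and $(g_0^j)'/\Delta_0\circ g_0^j$.

In the same way, the limits of $Q\circ f_0^j$ and $Q\circ g_0^j$ define continuous $1$-periodic functions $\nu^\pm$ with
\[
Q=\nu^\pm\circ\Phi^\pm+O(|x-p|).
\]
We call $\nu^-$ the incoming profile and $\nu^+$ the outgoing profile.

Fix $x=p-\delta$, and let $y$ be a limit point of the first $f$-iterate of $x$ beyond $p+\delta$. By (\ref{cons}), $Q(y)=Q(x)+O(\delta)$ and $\Phi^+(y)\equiv\Phi^-(x)-\theta_p+O(\delta)$ modulo $1$. Replacing $x$ by $f_0^jx$ and letting $j\to\infty$, we obtain
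\begin{equation}\label{match}
\nu^+(t)=\nu^-(t+\theta_p).
\end{equation}
Iterating $\rho=(\rho\circ g_0)g_0'+r$ on the outgoing side gives
\begin{equation}\label{out}
\rho=\sum_{j\ge0}(r\circ g_0^j)(g_0^j)'+(\nu^+\circ\Phi^+)(\Phi^+)'\quad\text{on }(p,a').
\end{equation}

Now let $\rho_1,\rho_2$ be two limits with the same $\theta$, and put $c=\max_Y\rho_1/\rho_2$. A point of $(a,p)$ reaches $Y$ after finitely many steps of $g_0$, so $\rho_1\le c\rho_2$ on $(a,p)$. Therefore $\nu_1^-\le c\nu_2^-$. By (\ref{match}) and (\ref{out}), $\rho_1\le c\rho_2$ on $(p,a')$ as well. Thus the ratio attains its supremum, and by symmetry its infimum. Lemma~\ref{L1}(c) gives $\rho_1=\rho_2$.

The limit flux $J$ is therefore also determined by $\theta$. It is positive at $a$ and increasing by (\ref{flux}), so
\[
J(p)=\int_0^1\nu^+(t)\,dt>0 .
\]
The probability measure $dx/(\Theta_p\Delta)$ concentrates at $p$, so $\int_{V(p)}J_f/\Delta\sim J(p)\Theta_p$. Lemma~\ref{L2} gives $1/\lambda\sim\sum_pc_p(\theta)\Theta_p$ along our sequence, with $c_p(\theta)=J(p)/H(\rho)$.

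Every $\theta$ occurs, as one sees by adding suitable small constants to $f_0$ near the points of $N$. Moreover $J_f(p)/\int\log f'\,\rho_f\to c_p(\theta)$ along \textit{every} sequence with limit phase $\theta$. A diagonal argument then shows that $c_p$ is continuous, and compactness of the torus completes the proof.
\end{proof}

Theorem~\ref{T2} establishes the exponent $1/2$ for the model (\ref{PM1}). The sharper law $\lambda\sim C\sqrt\varepsilon$ can fail, and the failure survives perturbation.

\begin{theorem}\label{T3}
Arbitrarily $C^\infty$ close to $T(x)=x+1-1/x$ there is a covering that satisfies (S), has a single saddle-node, and has nonconstant $G$. In some $C^3$ neighborhood of this covering, every nondegenerate family unfolding a saddle-node fixed point satisfies
\[
0<\liminf_{\varepsilon\downarrow0}\frac{\lambda(f_\varepsilon)}{\sqrt\varepsilon}<\limsup_{\varepsilon\downarrow0}\frac{\lambda(f_\varepsilon)}{\sqrt\varepsilon}<\infty .
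\]
\end{theorem}

\begin{proof}
The second claim follows from the first. By Theorem~\ref{T2}, $|\lambda\Theta-G(\Theta)|$ is uniformly small in a small neighborhood. Along a family, $\Theta$ is continuous and asymptotic to $\mathrm{const}/\sqrt\varepsilon$, so it passes through every phase infinitely often.

For the first claim, we express $G$ as the Lyapunov exponent of an auxiliary map and compute its first variation.

\textit{Step 1: the perturbation.} The saddle-node of $T$ is at $\infty$. Its immediate basin is $B=(1,\infty)$, whose other preimage is $I=(-1,0)$. With $x=-\cot\pi y$ and $v=\sin^2\pi y$, condition (\ref{metric}) says that $T'>1$ on $\R$.

Let $\varphi_\eta$ be a smooth family of diffeomorphisms of $B$, equal to the identity outside a fixed compact set, with $\varphi_0=\mathrm{id}$. Put $T_\eta=\varphi_\eta\circ T$ on $I$ and $T_\eta=T$ elsewhere. For small $\eta$, the map $T_\eta$ satisfies (S) and has the same Fatou coordinates as $T$. Also
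\begin{equation}\label{tele}
T_\eta'\ge\tfrac32\ \text{ on }I,\qquad |T_\eta''|/(T_\eta')^2\le C(1-1/T_\eta')\ \text{ on }\R\setminus\{0\}.
\end{equation}
Let $\rho$ be the limit density for $T_\eta$ at phase $\theta$, now taken with respect to $dx$. Scale it so that $\nu=\nu^+$ has integral $1$. Since $Tx-x\to1$, we have $\rho=\nu^\pm\circ\Phi^\pm+o(1)$ as $x\to\mp\infty$. In particular $\rho$ is bounded.

\textit{Step 2: the auxiliary map.} Extend $\Phi^-$ by its functional equation to a diffeomorphism $B\to\R$. It is analytic, being a Fatou coordinate of a rational map. Extend $\Xi=(\Phi^+)^{-1}$ to a map $\R\to\R\cup\{\infty\}$ by $\Xi(t+1)=T\Xi(t)$. The solutions of $\Xi(t)=x$ correspond to the backward orbits $x_0=x,x_{-1},\dots$ that tend to $-\infty$, and $\Xi'(t)=\prod_{j<0}T'(x_j)$. For periodic $\xi$ define
\[
K\xi(x)=\sum_{\Xi(t)=x}\xi(t)/\Xi'(t).
\]
Since $T$ preserves $dx$, the weights $1/\Xi'(t)$ are probabilities of distinct backward paths. Hence $K1\le1$. Their logarithmic derivatives in $x$ are bounded by
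\begin{equation}\label{tele2}
\sum_{j<0}\frac{|T''(x_j)|}{T'(x_j)^2}\prod_{j<i<0}\frac1{T'(x_i)}\le C,
\end{equation}
where the sum telescopes after applying (\ref{tele}). So $K$ preserves continuity and $C^1$ smoothness. As $x\to-\infty$, the weight of the path that always takes the negative preimage tends to $1$. Thus $K\nu=\nu\circ\Phi^++o(1)$.

On the backward invariant set $(-\infty,1]$, the function $\rho-K\nu$ is continuous and vanishes at $-\infty$. At each point it is a strict convex combination of its values at the two preimages. A nonzero extremum would propagate along negative preimages to $-\infty$. Hence $\rho=K\nu$ on $(-\infty,1]$. The same argument, applied to the $T$-invariant density $1$, gives $K1=1$ there.

An orbit visits $I$ at most once, so $\Omega=\Xi^{-1}(I)$ embeds in $\R/\Z$. Its measure is $\int_IK1=1$. Thus
\[
M_\eta=\Phi^-\circ T_\eta\circ\Xi|_\Omega \pmod 1
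\]
is defined almost everywhere on the circle. Before reduction modulo $1$, it maps each component of $\Omega$ onto $\R$. Its derivative is the product of $T_\eta'$ over the complete orbit, which runs from $-\infty$ to $+\infty$. Let $L_\eta$ be its transfer operator and put $R_\theta\xi=\xi(\cdot+\theta)$.

On $B$, the density $\rho$ is the sum of the forward images of $1_IK\nu$, because the inverse branch fixing $1$ contracts $B$ to that point. So $\rho\,dx$ is the occupation measure of the complete orbits, weighted by $\nu(t)\,dt$ on $\Omega$. In particular $\nu^-=L_\eta\nu$. The same reasoning for the density $1$ gives $L_01=1$. Using (\ref{match}), we obtain
\begin{equation}\label{G}
\nu=R_\theta L_\eta\nu,\qquad G_\eta(\theta)=H(\rho)=\int_\R\log T_\eta'\,\rho\,dx=\int_0^1\nu\log M_\eta'\,dt .
\end{equation}

The middle equality in (\ref{G}) passes from the circle coordinate to $x$. This changes the logarithmic derivative by $h\circ T_\eta-h$, where $h=\log(1+x^2)$. Put $h_X=\min(h,h(X))$. Invariance gives $\int_\R(h_X\circ T_\eta-h_X)\rho=0$. This integral differs from $\int_{-X}^X(h\circ T_\eta-h)\rho$ only through neighborhoods of $\pm X$ and $0$, each contributing $O(1/X)$. So the change of coordinate does not affect $H(\rho)$.

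\textit{Step 3: the first variation.} By (\ref{tele}) and the computation (\ref{tele2}) over complete orbits, the inverse branches $\gamma$ of $M_\eta$ satisfy $\gamma'\le\frac23$ and $|\gamma''|\le C\gamma'$. Let $\mathcal B$ be the space of periodic $C^1$ functions of mean zero. Under these two bounds, the standard cone contraction \cite{Liverani} gives exponential decay of the powers of $R_\theta L_\eta$ on $\mathcal B$, with constants depending only on $C$. Hence the operators $(R_{-\theta}-L_\eta)^{-1}$ are uniformly bounded on $\mathcal B$.

Since $K\xi$ is $C^1$ and $\varphi_\eta$ acts on a fixed compact set, $L_\eta\xi\to L_0\xi$ in $C^1$ for each $\xi\in C^1$. The inverses therefore converge strongly to $A_\theta=(R_{-\theta}-L_0)^{-1}$.

Any smooth $\psi\in\mathcal B$ is the image, under $\Phi^-$ modulo $1$, of a signed density $\tilde\psi\in C_c^\infty(B)$ of integral zero. Choose $\varphi_\eta$ to carry the positive density $T_*1_I$ to $T_*1_I+\eta\tilde\psi$. Then $L_\eta1=1+\eta\psi$, and (\ref{G}) gives
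\[
\nu=1+\eta(R_{-\theta}-L_\eta)^{-1}\psi .
\]
Also $\log M_\eta'-\log M_0'=O(\eta)$ uniformly, and $\int\log M_0'=\int\log T'\,dx=2\pi$. With $\ell(\xi)=\int\xi\log M_0'$ we get
\[
G_\eta(\theta)-G_\eta(0)=\eta\,\ell(A_\theta\psi-A_0\psi)+o(\eta).
\]

Suppose the linear term vanishes for all $\theta$ and all smooth $\psi$. Then the functional $u=\ell A_\theta$ on $\mathcal B$ does not depend on $\theta$. Since $\ell=uR_{-\theta}-uL_0$, neither does $uR_{-\theta}$. Averaging over $\theta$ gives $u=0$, and hence $\ell=0$ on $\mathcal B$. This makes $M_0'$ constant almost everywhere, which is impossible because $M_0'\ge T'\circ\Xi$ is unbounded. So for some $\psi$, the function $G_\eta$ is nonconstant for all small $\eta\neq0$.
\end{proof}

\paragraph{4. Scaling behavior of finite-time exponents}
Umeno and Okubo \cite{UO} noted that $\lambda$ is hard to compute near the threshold. We now determine what a computation of length $n$ produces there.

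Assume (R) with all $k_p=k$, and put $a_n=n^{1/(k-1)}$. Let $f_n\to f_0$. These maps need not be expanding and may have attractors. Suppose that for each $p\in N$ there are points $p_n\to p$ such that
\begin{equation}\label{window}
n\,a_n\,\Delta_n(p_n+w/a_n)\to\Pi_p(w)
\end{equation}
locally uniformly in $w$. By Taylor's formula, $\Pi_p$ is a polynomial with leading term $b_pw^k$. Let $\zeta_p(w)\in(0,\infty]$ be the blow-up time of the solution of $\dot w=\Pi_p(w)$ starting at $w$, and put
\[
\Psi(s)=\sum_{p\in N}r_0(p)\int_\R\bigl(1-e^{-s\zeta_p(w)}\bigr)\,dw,\qquad s>0 .
\]
Since $\zeta_p(w)\asymp|w|^{1-k}$ at infinity, $\Psi$ is the Laplace exponent of a strictly increasing, possibly killed, subordinator. Let $\Lambda_t$ be its continuous inverse.

\begin{theorem}\label{T4}
If $x$ has any fixed absolutely continuous distribution, then $a_n^{-1}\log(f_n^n)'(x)$ converges in distribution to $H\Lambda_1$.
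\end{theorem}

\begin{proof}
We use the moment method of Darling and Kac \cite{DK}, with a resolvent estimate that is uniform in the map. Write $f=f_n$ and $u=y-p_n$, and let $\tau(y)$ be the exit time from $V$. Taylor's formula and (\ref{window}) provide $w_0$ and $c_1>0$ such that, on $V(p)$,
\begin{equation}\label{bounds}
|\log f'(y)|\le C(|u|^{k-1}+1/n),\qquad \Delta(y)/u\ge c_1|u|^{k-1}\ \text{ if }|u|\ge w_0/a_n .
\end{equation}
In the latter region $|u|^{1-k}$ decreases by at least a fixed amount at each step, so $\tau\le C|u|^{1-k}$. On bounded sets of $w=a_nu$, the iteration is a convergent Euler scheme with step $1/n$ for $\dot w=\Pi_p(w)$. These two facts give
\begin{equation}\label{exit}
\tau(p_n+w/a_n)/n\to\zeta_p(w).
\end{equation}

\textit{Step 1: the resolvent.} Put $z=e^{-s/n}$ and $U=\sum_{j\ge0}z^jP^j$. For Lipschitz $\phi>0$, write $U\phi=A\rho$ with $\rho(x_*)=1$. Then $\rho=zP\rho+\phi/A$. Grouping backward orbits by the time at which they stop following $g$ gives
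\begin{equation}\label{res}
\rho=\sum_{j\ge0}z^j(\tilde r\circ g^j)(g^j)'\ \text{ on }V,\qquad \tilde r=zr+\phi/A .
\end{equation}
The function $\tilde r$ is bounded, by Lemma~\ref{L1}(b) and $A\ge\phi(x_*)$. Integrating (\ref{res}) and using $\int U\phi=\int\phi/(1-z)$, we get
\[
\frac1A\int\phi=(1-z)\int_Y\rho+\int_V\tilde r\,(1-z^\tau).
\]
The right side tends to zero, so $A\to\infty$. By (\ref{tail}), every limit of $\rho$ satisfies (\ref{series}). Hence $\rho\to\rho_0$ and $\tilde r\to r_0$. By (\ref{exit}) and dominated convergence, $a_n$ times the right side tends to $\Psi(s)$. Therefore
\begin{equation}\label{dual}
a_n^{-1}U\phi\to\frac{\int\phi}{\Psi(s)}\,\rho_0\quad\text{locally uniformly off }N .
\end{equation}
By linearity this holds for all Lipschitz $\phi$.

\textit{Step 2: moments.} By approximation in $L^1$, we may assume that the initial density $\phi$ is positive and Lipschitz. Let $\chi\ge0$ be Lipschitz and vanish near $N$. Put $\bar\chi=\int\chi\rho_0$ and $S_n\chi=\sum_{i<n}\chi\circ f^i$. Repeated use of (\ref{dual}) and of the positivity of $U$ gives
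\[
a_n^{-j}\sum_{i_1\le\dots\le i_j}z^{i_j}\,\mathbb E\prod_{l=1}^j\chi(f^{i_l}x)=a_n^{-j}\int(\chi U)^j\phi\to\Bigl(\frac{\bar\chi}{\Psi(s)}\Bigr)^j .
\]
At an independent exponential time of rate $s$, the process $\Lambda$ is exponentially distributed with rate $\Psi(s)$. So $\int_0^\infty e^{-st}\,d\,\mathbb E\Lambda_t^j=j!/\Psi(s)^j$.

The power $(S_n\chi)^j$ differs from $j!$ times the ordered sum over $i_j<n$ by $O((S_n\chi)^{j-1})$. The continuity theorem for Laplace transforms and induction on $j$ therefore give
\[
\mathbb E(S_n\chi/a_n)^j\to\bar\chi^{\,j}\,\mathbb E\Lambda_1^j .
\]
Both sides are homogeneous polynomials in $\chi$, so polarization removes the restriction $\chi\ge0$. These moments determine the distribution, since $\mathbb E\Lambda_1^j\le e\,j!/\Psi(1)^j$. Thus $S_n\chi/a_n\Rightarrow\bar\chi\Lambda_1$.

\textit{Step 3: the observable $\log f'$.} Let $\chi$ be $\log f_0'$ times a Lipschitz cutoff that has values in $[0,1]$, equals $1$ on $Y_\delta$ and vanishes on $V_{\delta/2}$. Then $\bar\chi\to H$ as $\delta\to0$. Taking $s=1$ and using (\ref{dual}),
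\[
\mathbb E|S_n(\log f'-\chi)|\le e\int|\log f'-\chi|\,U\phi\le e\int_{V_\delta}|\log f'|\,U\phi+o(a_n).
\]
By (\ref{bounds}), the region $|u|<w_0/a_n$ contributes at most $(C/n)\int U\phi=O(1)$. Elsewhere the $g$-orbit of $y$ stays within distance $|u|$ of $p_n$. There (\ref{res}), (\ref{dist}) and (\ref{bounds}) give $U\phi\le Ca_n|u|^{1-k}$, so the integrand is at most $Ca_n$. The total error is at most $C\delta a_n+o(a_n)$. Letting $\delta\to0$ finishes the proof.
\end{proof}

Consider one cubic point with $\Pi(w)=cw+bw^3$, where $c\in\R$. Solving the equation gives
\[
|\{w:\zeta(w)>t\}|=2\sqrt{\frac{c}{b(e^{2ct}-1)}} .
\]
Here and below, the value at $c=0$ is defined by continuity. Since $\Psi(s)=r_0(p)\,s\int_0^\infty e^{-st}|\{\zeta>t\}|\,dt$, evaluating two beta integrals yields
\[
\frac{H}{\Psi(s)}=C_0\int_0^\infty e^{-st}\sqrt{\frac{c}{1-e^{-2ct}}}\,dt ,
\]
with $C_0$ as in (\ref{amp}). The square root is $\sqrt\pi$ times the transition density from $0$ to $0$ of the Ornstein--Uhlenbeck process $dX=-cX\,dt+dW$. Let $\mathsf L_c$ be the occupation density of this process at $0$ up to time $1$, with $X_0=0$. By Kac's moment formula, $H\Lambda_1$ has the same distribution as $C_0\sqrt\pi\,\mathsf L_c$.

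For the generalized Boole transformations we conclude that
\begin{equation}\label{OU}
n(1-\alpha)\to c\in\R\quad\Longrightarrow\quad\frac1{\sqrt n}\log(T_{\alpha,\beta}^n)'(x)\Rightarrow2\sqrt\pi\,\mathsf L_c .
\end{equation}
Returning to the coordinate $x$ adds $\log(1+x_n^2)-\log(1+x_0^2)$, which is $O(\log n)$ in probability. Indeed, a centered Cauchy distribution stays Cauchy, and its scale obeys $\gamma\mapsto\alpha\gamma+\beta/\gamma$ \cite{UO}, so the scale after $n$ steps is $O(n)$.

The mixing phase corresponds to $c>0$ and the dissipative phase to $c<0$. At $c=0$ we recover the known half-normal law \cite{Aaronson}. The mean of the limit is
\[
2\int_0^1\sqrt{\frac{c}{1-e^{-2ct}}}\,dt ,
\]
which is asymptotic to $2\sqrt c$ as $c\to+\infty$, matching (\ref{UO}). The limit is random for every finite $c$. A single orbit of length $O(1/(1-\alpha))$ therefore does not give $\lambda$ with vanishing relative error.

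\paragraph{5. Conclusion}
The critical exponent $1/2$ does not depend on exact solvability. It holds at every cubic pitchfork or Type 3 transition of a covering whose other periodic orbits are hyperbolic and repelling, and at every nondegenerate saddle-node satisfying (S). In the repelling case, the amplitude is determined by the entropy and the reinjection density of the critical map. At a saddle-node it is periodic in the passage time, and it has no limit for an open set of families. Equation~(\ref{OU}) describes all three phases of the generalized Boole transformations near $\alpha=1$ by one family of distributions.

We have not treated maps with critical points, saddle-nodes that violate (S), or the singular limit $\alpha\to0$, where the degree drops.

\appendix
\section{Appendix}

\textit{Proof of Lemma \ref{L1}(a)}:
Measure derivatives in the metric $|dx|/v$. By (\ref{metric}), there is $\kappa>1$ such that $f_0$ expands by more than $\kappa^2$ on $Y_\delta$. Let $W=V_{\delta'}$, where $\delta'\ll\delta$ is chosen below. For $f$ close enough to $f_0$, each step starting in $Y_\delta$ expands by at least $\kappa^2$, and each step starting outside $W$ expands by at least $1$. This settles the excursions that miss $W$.

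Suppose an excursion enters $W$ directly from $Y_\delta$. By (\ref{dist}), its total expansion is at least $c(\delta)/\sup_W|\Delta|$. This exceeds $\kappa$ when $\delta'$ is small and $f$ is close to $f_0$.

Entry from $V_\delta\setminus W$ is possible only in case (S). By monotonicity the excursion then crosses $W$ once. It enters and leaves at distance $\delta'(1+o_{\delta'}(1))$ from $p$. By (\ref{dist}) and the asymptotics of $v$, the crossing contributes a factor $1+o_{\delta'}(1)\ge1/\kappa$. The total is again at least $\kappa$. \qed

\medskip\noindent
\textit{Proof of Lemma \ref{L1}(b)}:
Let $x_0\in Y_\delta$ and $f(x_{j+1})=x_j$. If $x_j$ is the $i$th return of this backward orbit to $Y_\delta$, then $1/(f^j)'(x_j)\le C\kappa^{-i}$ by (a). Over the following stretch in $V_\delta$, which may be infinite, (\ref{dist}) gives
\[
\sum_{l\ge1}\frac1{(f^l)'(x_{j+l})}\le\frac{C}{|\Delta(x_j)|}\sum_{l\ge1}|\Delta(x_{j+l})|\le C(\delta).
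\]
So $\sum_j1/(f^j)'(x_j)$ is uniformly bounded. A constant multiple of this sum bounds the logarithmic derivative, with respect to $x_0$, of each term $\phi(x_n)/(f^n)'(x_n)$ of $P^n\phi$. The bound passes to positive sums and to limits. Thus $\log\rho$ is uniformly Lipschitz on each component of $Y_\delta$.

It remains to compare different components. We use the inequality
\[
\rho(f^nx)\ge z^n\rho(x)/(f^n)'(x),
\]
with $z=1$ for invariant densities. Each arc of $\T\setminus N$ has fixed endpoints. So it is either invariant under $f_0$ or mapped onto the whole circle, and at least one arc is of the second kind. Taking $n=1$, the values of $\rho$ on the component of $Y_\delta$ in such an arc are at most a constant times its values on any other component.

An invariant arc has an endpoint that attracts from inside the arc. Otherwise the arc would contain a fixed point of multiplier at most $1$, contradicting (\ref{metric}). Hence invariant arcs occur only in case (S), where $z=1$. Under $f$, orbits pass through the channel at that endpoint into the next arc, and by (\ref{dist}) the passage from $Y_\delta$ to $Y_\delta$ has bounded derivative. If the next arc is also invariant, its far endpoint must attract, and we continue in the same direction. We eventually reach an arc that covers the circle. So the values of $\rho$ on all components are comparable, and $\rho(x_*)=1$ gives the claim. \qed

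\medskip\noindent
\textit{Proof of Lemma \ref{L1}(c)}:
The ratio at $x\notin N$ is a strict convex combination of its values at the preimages of $x$. So the sets where it is maximal and minimal are backward invariant, and they are closed in $\T\setminus N$.

The covering $f_0$ is semiconjugate to $x\mapsto(\deg f_0)\,x$ by a monotone map $h$. Under the linear map, the iterated preimages of any point are dense. Both sets therefore contain every $y\notin N$ with $h^{-1}(hy)=\{y\}$. Such points exist, because only countably many fibers of $h$ are intervals. Hence the maximum equals the minimum. \qed

\medskip\noindent
\textit{Condition (S) for the model (\ref{PM1})}:
Let $f$ be this map at its threshold $\mu\approx-0.247$. It is odd, so we work on $[0,\frac12]$ and take $v$ even. The derivative $f'$ is a convex quadratic in $\cos2\pi x$. It first decreases and then increases, with minimum
\[
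\omega=2-0.4\pi-1.25\pi\mu^2>0.49 .
\]
The function $\Delta=f-\mathrm{id}$ rises to a maximum $D<0.06$ at $a\approx0.11$, falls to a double zero at $p\approx0.27$, and then increases. Put $\omega(x)=\min_{[0,x]}f'$ and
\[
v=D\ \text{ on }[0,a],\qquad v(x)=\frac{\Delta(x)\,\omega(x)}{f'(x)}\ \text{ on }[a,\tfrac12].
\]
Then $v$ is continuous, has the required double zero, and satisfies $v\le D$ on $[0,p]$. We check (\ref{metric}) for $x\ne p$.
\begin{itemize}
\item If $x<a$, then $f'(x)>1$ and $v(fx)\le D=v(x)$.
\item Suppose $x\ge a$ and $fx\le\frac12$. The ratio $\Delta(fx)/\Delta(x)$ is the mean of $f'$ on $[x,fx]$. It is therefore less than $\max(f'(x),f'(fx))$, which is at most $\omega(x)f'(fx)/\omega(fx)$. This is (\ref{metric}).
\item Suppose $fx>\frac12$, and put $y=1-fx$. We need $v(y)<\omega\Delta(x)$. If $y\le p$, then $\Delta(x)\ge\frac12-p>0.2$, so $\omega\Delta(x)>D\ge v(y)$. If $y>p$, write $y=fx'$ with $p<x'<x$. The previous case gives $v(y)<\omega\Delta(x')<\omega\Delta(x)$.
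\end{itemize}
The family is nondegenerate at $\pm p$ because $\sin2\pi p>0$. \qed

\end{document}
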